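\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathfrak p}
\newcommand{\tb}{\tau_{\rm BCOV}}
\newcommand{\pt}{{\rm pt}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cov}{Cov}

\title{On a question of D. Eriksson, G. Freixas i Montplet and C. Mourougane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eriksson, Freixas i Montplet and Mourougane left open whether the BCOV invariant, which is equal to $1$ for K3 surfaces, is also equal to $1$ for hyperk\"ahler manifolds of higher dimension. We prove that it differs from $1$ for every known deformation type, and we compute it exactly for manifolds of ${\rm K3}^{[n]}$-type.
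\end{abstract}

\section{Introduction}

Let $X$ be a hyperk\"ahler manifold of complex dimension $m=2n$. Thus $X$ is compact, K\"ahler and simply connected, and $H^0(X,\Omega^2_X)$ is spanned by a symplectic form. We denote its Betti numbers by $b_k$ and its Euler characteristic by $\chi$. Integral cohomology is always taken modulo torsion.

Following a proposal of Bershadsky, Cecotti, Ooguri and Vafa, a positive real number $\tb$ was attached to Calabi-Yau threefolds by Fang, Lu and Yoshikawa \cite{FLY}, and to compact K\"ahler manifolds with trivial canonical bundle by Eriksson, Freixas i Montplet and Mourougane \cite{EFM}. For our manifold $X$ it is obtained as follows. Choose a Ricci-flat K\"ahler form $\omega$. Let $\zeta_{p,q}(s)$ be the zeta function of the non-zero spectrum of the Dolbeault Laplacian on $(p,q)$-forms. Let $V_k$ be the Gram determinant of a basis of $H^k(X,\Z)$ for the product $\int_X x\wedge *y$ of harmonic forms. Then
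\begin{equation}\label{def}
\tb(X)=V_0^{\chi/12}\cdot\prod_{k=0}^{2m}V_k^{(-1)^kk/2}\cdot\exp\Big(-\sum_{p,q}(-1)^{p+q}pq\,\zeta'_{p,q}(0)\Big).
\end{equation}
It is shown in \cite[Prop. 5.11]{EFM} that $\tb$ is locally constant in projective families of hyperk\"ahler manifolds. For K3 surfaces the constant is $1$. Whether this persists in higher dimension is left open in the discussion following that proposition.

We shall answer this question. For $a\in H^2(X,\R)$ and $0\leqslant k\leqslant m$, put
\begin{equation}\label{vk}
v_k(a):=\Big|\det\Big(\int_Xa^{m-k}x_ix_j\Big)\Big|\cdot\prod_{0\leqslant r\leqslant k/2}\Big(\frac{r!}{(m-k+r)!}\Big)^{b_{k-2r}-b_{k-2r-2}},
\end{equation}
where $(x_i)$ is a basis of $H^k(X,\Z)$. Define integers $\chi_s$ by
$$\sum_{s\geqslant0}\chi_st^s=\prod_{k\geqslant1}(1-t^k)^{-24}.$$
Recall that every known hyperk\"ahler manifold is a deformation of a Hilbert scheme of points on a K3 surface (${\rm K3}^{[n]}$-type), of a generalised Kummer variety, or of one of O'Grady's two examples, of dimensions $6$ and $10$.

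\begin{theor}\label{main}
{\rm (A)} For any $a\in H^2(X,\R)$ such that $\int_Xa^m\neq0$, we have
$$\tb(X)=v_0(a)^{\chi/12}\prod_{k=0}^{m-1}v_k(a)^{(-1)^k(k-m)}.$$

{\rm (B)} If $X$ is of ${\rm K3}^{[n]}$-type, then
$$\tb(X)=(n!)^{-\chi_n/12}\prod_{j,k\geqslant1,\ jk\leqslant n}\Big(\frac jk\Big)^{2j\chi_{n-jk}}.$$

{\rm (C)} If $n\geqslant2$ and $X$ is of any of the known deformation types, then $\tb(X)\neq1$.
\end{theor}

By (A), the number $\tb(X)^{12}$ is rational and depends only on the ring $H^*(X,\Z)$. The invariant itself can be irrational: for $n=1,2,3$ the values given by (B) are
$$1,\qquad 2^{-25},\qquad 2^{48}\cdot3^4\cdot6^{-800/3}.$$

The proof runs as follows. The spectral factor in \eqref{def} is trivial; this step is the argument of \cite[Prop. 5.11, Lemma 5.12]{EFM}. We identify the numbers $V_k$ with determinants of the Weyl element of a Lefschetz $\mathfrak{sl}_2$-triple, and we obtain (A) from results of Verbitsky, Looijenga-Lunts and Salamon. The interest of (A) is that the class $a$ need not be K\"ahler. On a Hilbert scheme we take a class coming from the symmetric power, for which the Weyl element becomes a substitution in Nakajima's generators. The integral basis of Qin-Wang and Li-Qin then yields (B). For the other types we avoid the use of an integral basis. We localise at a prime between $n/2$ and $n$, where Poincar\'e duality constrains the lattice sufficiently to prove (C).

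\medskip
{\bf Remark.} Some authors insert powers of $2\pi$ in the $L^2$-products, which multiplies $\tb$ by $c_m^{\chi}$ for a constant $c_m>0$. No such convention makes the invariant trivial. Indeed, fourfolds of ${\rm K3}^{[2]}$-type have $\chi=324$ and would force $c_4^{324}=2^{25}$. Kummer fourfolds have $\chi=108$, so their invariant is rational by (A), whereas $c_4^{108}=2^{25/3}$ is not. We do not determine the exact value of $\tb$ for the Kummer and O'Grady types.

\section{The invariant $\tb$ and Lefschetz operators on hyperk\"ahler manifolds}

We begin with the spectral factor, recalling the argument of \cite{EFM}.

\begin{lemma}\label{spec}
We have $\sum_{p,q}(-1)^{p+q}pq\,\zeta_{p,q}(s)=0$.
\end{lemma}
\begin{proof}
The holonomy group of $\omega$ is ${\rm Sp}(n)$ and the symplectic form is parallel. Hence the holomorphic isomorphisms $\Omega^{m-p}_X\simeq\Lambda^pT_X\otimes\Omega_X^m\simeq\Omega^p_X$ are isometries up to constant factors, and $\zeta_{m-p,q}=\zeta_{p,q}$. Averaging the sum with its transform under $p\mapsto m-p$, we find that it is equal to
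$$n\sum_q(-1)^qq\sum_p(-1)^p\zeta_{p,q}(s).$$
The inner sum vanishes, because on a K\"ahler manifold the operator $\partial$ is exact on each non-zero eigenspace of the Laplacian.
\end{proof}

Let $M$ be a compact K\"ahler manifold of dimension $m$. We call $a\in H^2(M,\R)$ a {\it Lefschetz class} if $a^{m-k}:H^k(M,\R)\to H^{2m-k}(M,\R)$ is bijective for all $k\leqslant m$. In this case, let $e$ be the multiplication by $a$ and let $h$ act on $H^k$ by $k-m$. There is a unique operator $f$ completing $e,h$ to an $\mathfrak{sl}_2$-triple. We put
$$w_a:=\exp(e)\exp(-f)\exp(e).$$
If $x$ is a primitive class of degree $m-d$, then
\begin{equation}\label{weyl}
w_a\Big(\frac{e^rx}{r!}\Big)=(-1)^r\frac{e^{d-r}x}{(d-r)!}\qquad(0\leqslant r\leqslant d).
\end{equation}
In particular $w_a$ maps $H^k$ onto $H^{2m-k}$, and $w_a^2=\pm1$ on each $H^k$. We write $W_k(a)$ for the absolute value of the determinant of $w_a:H^k\to H^{2m-k}$ in integral bases. Thus
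\begin{equation}\label{dual}
W_k(a)W_{2m-k}(a)=1.
\end{equation}
We now return to the manifold $X$.

\begin{lemma}\label{det}
If $a$ is a Lefschetz class, then $W_k(a)=v_k(a)$ for $k\leqslant m$. Moreover $W_k([\omega])=V_k$ for all $k$.
\end{lemma}
\begin{proof}
By Poincar\'e duality, the basis dual to $(x_i)$ is a basis of $H^{2m-k}(X,\Z)$. In these two bases, the matrix of $e^{m-k}$ is the one appearing in \eqref{vk}. Let $P^j\subseteq H^j$ be the primitive subspace, which has dimension $b_j-b_{j-2}$. By \eqref{weyl}, we have
$$w_a=\pm\frac{r!}{(m-k+r)!}\,e^{m-k}\qquad\text{on }e^rP^{k-2r}.$$
This gives the first assertion. In the same bases, the matrix of the Hodge star operator is the Gram matrix defining $V_k$. By Weil's formula \cite[Chap. I]{Weil}, the star operator agrees with $w_{[\omega]}$ up to a fourth root of unity on each summand $e^rP^{p,q}$ of the complex cohomology. The second assertion follows.
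\end{proof}

Let $Q$ be the Beauville-Bogomolov form on $H^2(X,\R)$.

\begin{lemma}\label{llv}
For each $k\leqslant m$ there is a constant $D_k>0$ such that $v_k(a)=D_k|Q(a)|^{(m-k)b_k/2}$ for all $a$. In particular, every class with $\int_Xa^m\neq0$ is a Lefschetz class.
\end{lemma}
\begin{proof}
The action of $\mathfrak{so}(H^2(X,\R),Q)$ on $H^2$ extends to an action on $H^*(X,\R)$ by derivations of degree $0$ (see \cite{Verb} and \cite[Sec. 4]{LL}). This Lie algebra is semisimple, since $b_2\geqslant3$. It therefore acts trivially on $H^{2m}$ and with trace zero on $H^k$. Consequently the determinant in \eqref{vk} is an invariant polynomial in $a$, that is, a polynomial in $Q(a)$. It is homogeneous of degree $(m-k)b_k$, and it does not vanish at $[\omega]$ by the hard Lefschetz theorem.
\end{proof}

Salamon's relation \cite{Sal} between the Betti numbers of $X$ may be written
$$\sum_{k=0}^{m-1}(-1)^k(m-k)^2b_k=\frac{m\chi}{12}.$$
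By Lemma \ref{llv}, it says precisely that the powers of $|Q(a)|$ cancel in the product
\begin{equation}\label{prod}
v_0(a)^{\chi/12}\prod_{k=0}^{m-1}v_k(a)^{(-1)^k(k-m)}.
\end{equation}
Hence \eqref{prod} has the same value for all Lefschetz classes $a$. For $a=[\omega]$ this value is $\tb(X)$, by Lemmas \ref{spec} and \ref{det} and by \eqref{dual}. Using \eqref{dual} once more, we arrive at the following identity, valid whenever $\int_Xa^m\neq0$:
\begin{equation}\label{fund}
\boxed{\ \log\tb(X)=\frac{\chi}{12}\log v_0(a)+\frac12\sum_{j=-m}^m(-1)^jj\log W_{m+j}(a)\ }
\end{equation}

\section{Proof of Theorem \ref{main}}

Part (A) is the equality between $\tb(X)$ and \eqref{prod}, which we have just proved. It allows us to replace $X$ by any deformation of $X$ in (B) and (C).

We first describe $w_a$ on Hilbert schemes. Let $S$ be a projective K3 surface or an abelian surface. By \cite{Nak}, the space $\bigoplus_{s\geqslant0}H^*(S^{[s]},\Q)$ can be identified with the free supercommutative algebra on symbols $\p_k(\beta)$, where $k\geqslant1$, which are linear in $\beta\in H^*(S,\Q)$ and have the parity of $\beta$. (The product of this algebra is not the cup product.) Multiplication by $\p_k(\beta)$ is given by the correspondence which adds a subscheme of length $k$ supported at one point. It preserves integral cohomology if $\beta$ is integral. The monomial $\prod_i\p_{k_i}(\beta_i)$ lies in $H^{2s+j}(S^{[s]})$, where $s=\sum_ik_i$ and $j=\sum_i(\deg\beta_i-2)$. We call $s$ its {\it weight}.

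Fix $\alpha\in H^2(S,\Z)$ with $\int_S\alpha^2=2$. Let $\alpha^{[s]}\in H^2(S^{[s]},\Z)$ be the pull-back of the class on the $s$-th symmetric power of $S$ defined by $\sum_i{\rm pr}_i^*\alpha$. Then
\begin{equation}\label{vol}
\int_{S^{[s]}}\exp(\alpha^{[s]})=\frac1{s!}.
\end{equation}
The class $\alpha$ is a Lefschetz class and $w_\alpha$ is an automorphism of $H^*(S,\Z)$. Indeed $w_\alpha$ exchanges $1$ with the class $\pt$ of a point, and acts on $H^2$ by the reflection in $\alpha$. If $S$ is abelian, then $\alpha:H^1(S,\Z)\to H^3(S,\Z)$ is bijective, because $\alpha$ is an alternating form of Pfaffian $1$.

\begin{lemma}\label{fock}
The classes $\alpha^{[s]}$ are Lefschetz classes, and $\bigoplus_sw_{\alpha^{[s]}}$ is the algebra automorphism given by
$$\p_k(\beta)\mapsto k^{2-\deg\beta}\,\p_k(w_\alpha\beta).$$
\end{lemma}
\begin{proof}
The correspondence defining $\p_k$ changes the underlying $0$-cycle by $k$ times a point. By the projection formula, the cup product with the classes $\alpha^{[s]}$ is therefore the derivation $\p_k(\beta)\mapsto k\,\p_k(\alpha\beta)$. Let $(e,h,f)$ be the triple of $\alpha$ on $H^*(S)$. Let the triple $(ke,h,f/k)$ act on the space of generators $\p_k(\beta)$, and extend it by derivations. We obtain an $\mathfrak{sl}_2$-triple whose first two members are the cup product with $\alpha^{[s]}$ and the grading. Its Weyl element is an algebra automorphism, and the Weyl element of $(ke,h,f/k)$ is $k^{h/2}w_\alpha k^{-h/2}=w_\alpha k^{-h}$.
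\end{proof}

\subsection{Proof of (B)}

Let $S$ be a K3 surface, $X=S^{[n]}$ and $a=\alpha^{[n]}$. We have $\chi=\chi_n$, and $v_0(a)=1/n!$ by \eqref{vol}. If $\lambda$ is a partition with $m_k$ parts equal to $k$, we write
$$|\lambda|=\sum_kkm_k,\quad\#\lambda=\sum_km_k,\quad z_\lambda=\prod_kk^{m_k}m_k!,\quad\p_\lambda(\beta)=\prod_k\p_k(\beta)^{m_k}.$$
We need the following part of the known description of the integral cohomology.

\begin{theor}[Qin-Wang, Li-Qin]\label{basis}
For each $s\geqslant0$ there is a lattice $M_s$ in the space of polynomials of weight $s$ in the symbols $\p_k(\beta)$, $\beta\in H^2(S,\Q)$, such that for all $n$
$$H^*(S^{[n]},\Z)=\bigoplus_{|\lambda|+|\mu|+s=n}z_\lambda^{-1}\,\p_\lambda(1)\,\p_\mu(\pt)\,M_s.$$
\end{theor}
\begin{proof}
See \cite{QW} and \cite{LQ}, where an explicit basis of $M_s$ is given.
\end{proof}

The summand indexed by $(\lambda,\mu)$ lies in degree $m+2(\#\mu-\#\lambda)$. By Lemma \ref{fock}, the operator $w_a$ acts on $M_s\otimes\Q$ by an involution, and
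$$w_a\big(z_\lambda^{-1}\p_\lambda(1)\p_\mu(\pt)\big)=\exp\big(\rho(\lambda)-\rho(\mu)\big)\cdot z_\mu^{-1}\p_\mu(1)\p_\lambda(\pt),$$
where
$$\rho(\lambda):=\log\Big(z_\lambda^{-1}\prod_kk^{2m_k}\Big)=\sum_k\sum_{j=1}^{m_k}\log\frac kj.$$
An involution has determinant $\pm1$ in any basis. Thus \eqref{fund} reads
$$\log\tb(X)=-\frac{\chi_n}{12}\log n!+R_n,\qquad R_n:=\sum_{|\lambda|+|\mu|+s=n}(\#\mu-\#\lambda)\big(\rho(\lambda)-\rho(\mu)\big)\rk M_s.$$

To evaluate $R_n$, let $0<t<1$ and $\Pi=\prod_k(1-t^k)^{-1}$, so that $\sum_s\rk(M_s)t^s=\Pi^{22}$. Give the partition $\lambda$ the probability $t^{|\lambda|}/\Pi$. Then
$$\sum_nR_nt^n=-2\,\Pi^{24}\Cov\big(\#\lambda,\rho(\lambda)\big).$$
The variables $m_k$ are independent, and the event $m_k\geqslant j$ has probability $t^{jk}$. Conditionally on this event, $m_k-j$ has the same law as $m_k$. Hence $\Cov(m_k,{\bf1}_{m_k\geqslant j})=jt^{jk}$, and
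$$\sum_nR_nt^n=2\,\Pi^{24}\sum_{j,k\geqslant1}j\log(j/k)\,t^{jk}.$$
Comparing the coefficients of $t^n$ gives (B).

\subsection{Proof of (C)}

Since $\tb(X)^{12}$ is rational, the valuation $\ord_\ell\tb(X)\in\frac1{12}\Z$ is defined for every prime $\ell$. In each case we exhibit a prime at which it is not zero.

\begin{prop}
If $X$ is of ${\rm K3}^{[n]}$-type and $\ell$ is a prime with $n/2<\ell\leqslant n$, then $\ord_\ell\tb(X)<0$.
\end{prop}
\begin{proof}
Put $r=n-\ell$. By (B), the valuation is $-\chi_n/12+2(\ell-1)\chi_r$. The sequence $\chi_s$ is non-decreasing, and the logarithmic derivative of its generating series shows that $s\chi_s\geqslant24\sum_{i=1}^si\chi_{s-i}$. Since $n<2\ell$, we deduce that
$$\chi_s\geqslant\frac{12}{\ell}\binom{s-r+1}{2}\chi_r\qquad(r<s\leqslant n).$$
A second application of the same inequality gives
$$\chi_n\geqslant\frac{144}{\ell^2}\sum_{i=1}^{\ell-1}i\binom{\ell-i+1}{2}\chi_r=\frac{6(\ell+2)(\ell+1)(\ell-1)}{\ell}\,\chi_r>24(\ell-1)\chi_r,$$
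because $(\ell+2)(\ell+1)>4\ell$.
\end{proof}

Such a prime exists for every $n\geqslant2$, by Bertrand's postulate.

\begin{prop}
If $X$ is one of O'Grady's examples, so that $\ell:=n$ is $3$ or $5$, then $\ord_\ell\tb(X)<0$.
\end{prop}
\begin{proof}
The odd Betti numbers vanish and there is a class $a\in H^2(X,\Z)$ with $Q(a)=2$. We have the following values (see \cite{MRS}, \cite{dCRS}, \cite{Rap6} and \cite{Rap10}):
$$\begin{array}{c|c|c|c|c}
m&b_0,b_2,\dots,b_m&\chi/12&\int_Xa^m/Q(a)^n&v_0(a)\\ \hline
6&1,8,199,1504&160&60&2/3\\
10&1,24,300,2899,22150,126156&14742&945&1/120
\end{array}$$
In both cases $\ord_\ell v_0(a)=-1$. Let $k$ be even with $0<k<m$. The determinant in \eqref{vk} is an integer. For $0\leqslant r\leqslant k/2$ we have $m-k+r<2\ell$, so the integer $(m-k+r)!/r!$ has valuation at most $1$. Its valuation is $0$ if $r<r_0:=\max(0,k-\ell)$. Therefore $\ord_\ell v_k(a)\geqslant-b_{k-2r_0}$. By (A), the valuation of $\tb(X)$ is at most
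$$-(160-6)+4\cdot8+2\cdot8=-106$$
if $m=6$, and at most
$$-(14742-10)+8\cdot24+6\cdot300+4\cdot300+2\cdot24=-11492$$
if $m=10$.
\end{proof}

There remain the generalised Kummer varieties. Their odd cohomology does not vanish, and a more precise computation is needed. Let $A$ be an abelian surface, let $N=n+1\geqslant3$, and let $X$ be the fibre over $0$ of the summation map $A^{[N]}\to A$. Writing $\sigma_i(s)=\sum_{d|s}d^i$, we have $\chi=N^3\sigma_1(N)$ by \cite{GS}. Let $a$ be the restriction of $\alpha^{[N]}$ to $X$. Translation defines a Galois covering
$$\nu:A\times X\to A^{[N]}$$
with group $G=A[N]$, of order $N^4$. Since $b_1(X)=0$, we have $\nu^*\alpha^{[N]}=N\alpha\otimes1+1\otimes a$. Together with \eqref{vol}, this gives $v_0(a)=N/n!$.

Fix a prime $\ell$ with $N/2<\ell<N$, and put $r=N-\ell$ and $R=\Z_{(\ell)}$. Note that $\ell\nmid N$ and that $\ord_\ell v_0(a)=-1$.

We shall use the following notation. Let $\Lambda=\bigoplus_j\Lambda_j$ be an $R$-lattice in a finite-dimensional representation of $\mathfrak{sl}_2$ over $\Q$, graded by the eigenvalues of $h$. It need not be stable under the Weyl element $w$. Put
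$$P_\Lambda(y)=\sum_j(-1)^j\rk(\Lambda_j)\,y^j,\qquad E_\Lambda(y)=\sum_j(-1)^j\ord_\ell(\det w_j)\,y^j,$$
where $w_j$ is the matrix of $w$ in bases of $\Lambda_j$ and $\Lambda_{-j}$. Both polynomials are additive in direct sums, and
\begin{equation}\label{tens}
E_{\Lambda\otimes\Lambda'}=E_\Lambda P_{\Lambda'}+P_\Lambda E_{\Lambda'}.
\end{equation}
If $\Lambda^0\subseteq\Lambda$ is a graded sublattice of finite index, then
\begin{equation}\label{index}
E_\Lambda(y)=E_{\Lambda^0}(y)-I(y)+I(y^{-1}),\quad\text{where }I(y)=\sum_j(-1)^j\,{\rm length}(\Lambda_j/\Lambda^0_j)\,y^j.
\end{equation}
In this notation, \eqref{fund} gives
\begin{equation}\label{kum}
\ord_\ell\tb(X)=-\frac\chi{12}+\frac12E'_{H^*(X,R)}(1).
\end{equation}
Write $\Lambda(s)=H^*(A^{[s]},R)$, with the $\mathfrak{sl}_2$-action of $\alpha^{[s]}$.

\begin{lemma}\label{hilb}
We have $E_{\Lambda(N)}=F\cdot P_{\Lambda(r)}$, where $F$ is a Laurent polynomial such that $F(1)=0$ and $F'(1)/2$ is an even integer not exceeding $2\ell+6$.
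\end{lemma}
\begin{proof}
Let $\beta$ run through the basis of $H^*(A,\Z)$ formed by the exterior monomials in a basis of $H^1(A,\Z)$. Up to signs and order, this basis is its own Poincar\'e dual. Let $\Lambda^0(s)\subseteq\Lambda(s)$ be spanned by the monomials $\prod\p_k(\beta)^{m_{k,\beta}}$ of weight $s$. By the Heisenberg relations (see \cite{Nak} and \cite{ES}), such a monomial pairs non-trivially with exactly one monomial, and the value of that pairing is
$$\pm\prod_{k,\beta}k^{m_{k,\beta}}\,m_{k,\beta}!.$$
Call the monomial {\it special} if this number is divisible by $\ell$. In weight $s<2\ell$ it is never divisible by $\ell^2$.

For $s<2\ell$, the discriminant module $D(s)=\Lambda^0(s)^\vee/\Lambda^0(s)$ is thus an $\mathbb F_\ell$-vector space, with basis the special monomials divided by $\ell$. It contains $\Lambda(s)/\Lambda^0(s)$. Since $\Lambda(s)$ is unimodular,
\begin{equation}\label{half}
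\dim\big(\Lambda(s)/\Lambda^0(s)\big)_j+\dim\big(\Lambda(s)/\Lambda^0(s)\big)_{-j}=\dim D(s)_j.
\end{equation}
There are no special monomials of weight $r$, as $r<\ell$, so $\Lambda(r)=\Lambda^0(r)$. Those of weight $\ell$ are the $\p_\ell(\beta)$, and the $\p_1(\beta)^\ell$ with $\beta$ of even degree. Those of weight $N$ are, in a unique way, the products of a special monomial of weight $\ell$ by a monomial of weight $r$. Hence multiplication is an isomorphism $D(\ell)\otimes\Lambda(r)\to D(N)$. It sends $(\Lambda(\ell)/\Lambda^0(\ell))\otimes\Lambda(r)$ into $\Lambda(N)/\Lambda^0(N)$, and by \eqref{half} these two spaces have the same dimension. The index polynomial of $\Lambda^0(N)\subseteq\Lambda(N)$ is therefore $I\cdot P_{\Lambda(r)}$, where $I=\sum_j(-1)^ji_jy^j$ is that of $\Lambda^0(\ell)\subseteq\Lambda(\ell)$.

By Lemma \ref{fock}, the Weyl element is the composite of an automorphism of $\Lambda^0(N)$ with an operator which is diagonal in the basis of monomials. The diagonal coefficient has valuation $2-\deg\beta$ if the monomial contains $\p_\ell(\beta)$, and is a unit if it contains no such factor. Thus
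$$E_{\Lambda^0(N)}=(2y^{-2}-4y^{-1}+4y-2y^2)\,P_{\Lambda(r)}.$$
By \eqref{index}, the formula of the lemma holds with
$$F=2y^{-2}-4y^{-1}+4y-2y^2-I(y)+I(y^{-1}).$$
Clearly $F(1)=0$. The space $D(\ell)$ is concentrated in degrees $0,\pm1,\pm2,\pm2\ell$, so
$$F'(1)/2=-I'(1)=2\ell(i_{-2\ell}-i_{2\ell})+2(i_{-2}-i_2)+(i_1-i_{-1}).$$
Finally, \eqref{half} gives $i_{-2\ell}+i_{2\ell}=i_{-2}+i_2=1$ and $i_{-1}+i_1=4$, whence the result.
\end{proof}

The group $G$ acts on $X$ by translation and fixes $a$. As its order is invertible in $R$, we have $H^*(X,R)=\Lambda^+\oplus\Lambda^-$, where $\Lambda^+$ is the invariant part and $\Lambda^-$ is the kernel of the averaging operator.

\begin{lemma}\label{rest}
We have $E_{\Lambda^-}=0$.
\end{lemma}
\begin{proof}
For a partition $\lambda=(\lambda_1,\dots,\lambda_u)$ of $N$, let $K_\lambda=\{x\in A^u:\sum\lambda_ix_i=0\}$. Let $\mathfrak S_\lambda$ be the group of permutations of equal parts. Let $\Gamma_\lambda\subseteq K_\lambda\times X$ be the set of pairs $(x,\xi)$ such that $\xi$ has cycle $\sum\lambda_i[x_i]$. These correspondences induce a $G$-equivariant orthogonal decomposition
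$$\bigoplus_\lambda H^*(K_\lambda,\Q)^{\mathfrak S_\lambda}\xrightarrow{\ \sim\ }H^*(X,\Q).$$
It respects the gradings centred at the middle degree, and it multiplies the intersection form of $K_\lambda$ by $\pm|\mathfrak S_\lambda|\prod_i\lambda_i$. This is the decomposition of \cite{GS}; the statement about intersection forms is the Heisenberg relation with coefficients in a local system, for which see \cite{NW}. By the projection formula, multiplication by $a$ corresponds to multiplication by $a_\lambda=\sum_i\lambda_i\,{\rm pr}_i^*\alpha$.

If the $\lambda_i$ have no common divisor, then $K_\lambda$ is connected, and the translations by $G$ act trivially on its cohomology. Otherwise no part is equal to $\ell$, since $\ell\nmid N$, and $u\leqslant N/2<\ell$. In that case $|\mathfrak S_\lambda|\prod_i\lambda_i$ is a unit of $R$. The parts of the lattices $H^*(K_\lambda,R)^{\mathfrak S_\lambda}$ killed by averaging over $G$ therefore span a unimodular sublattice of full rank in $\Lambda^-$, which must be $\Lambda^-$ itself.

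It now suffices to show that $w_{a_\lambda}$ preserves $H^*(K_\lambda,R)$ for the partitions of the second kind. Each component of $K_\lambda$ is a translate of $A\otimes L$, where $L$ is the orthogonal complement of $(1,\dots,1)$ in $\Z^u$ for the form $\sum\lambda_it_i^2$. This form is unimodular over $R$, and $(1,\dots,1)$ has norm $N\in R^*$. Hence $L\otimes R$ is unimodular, and $a_\lambda$ is a perfect alternating form on $H_1(A\otimes L,R)$. A symplectic basis identifies $H^*(A\otimes L,R)$, with its $\mathfrak{sl}_2$-action, with a tensor power of the cohomology of a principally polarised elliptic curve. The Weyl element preserves the latter lattice.
\end{proof}

\begin{prop}\label{kval}
There is an even integer $c\leqslant2\ell+6$ such that
$$\ord_\ell\tb(X)=-\frac{N^3\sigma_1(N)}{12}+c\,\sigma_3(r).$$
\end{prop}
\begin{proof}
The map $\nu^*$ identifies $\Lambda(N)$ with $H^*(A,R)\otimes\Lambda^+$. The Weyl element of $N\alpha$ preserves $H^*(A,R)$, and $P_A(y):=P_{H^*(A,R)}(y)=y^{-2}(y-1)^4$. By \eqref{tens} and Lemmas \ref{hilb} and \ref{rest},
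$$E_{H^*(X,R)}=E_{\Lambda^+}=F\cdot P_{\Lambda(r)}/P_A.$$
Nakajima's description of the cohomology gives
$$\sum_sP_{\Lambda(s)}(y)\,t^s=\exp\Big(\sum_{k,d\geqslant1}P_A(y^d)\frac{t^{kd}}d\Big).$$
As $y\to1$, we have $P_A(y)\to0$ and $P_A(y^d)/P_A(y)\to d^4$, so $P_{\Lambda(r)}/P_A\to\sigma_3(r)$. Since $F(1)=0$, the proposition follows from \eqref{kum}, with $c=F'(1)/2$.
\end{proof}

We finish by choosing $\ell$.

For $N=3,4,5,7,11$, the number $N^3\sigma_1(N)/12$ is equal to $9$, $112/3$, $125/2$, $686/3$, $1331$ respectively. None of these is an even integer, so the valuation in Proposition \ref{kval} is non-zero for any prime $\ell$ with $N/2<\ell<N$.

For $N=6$ and $N=8$ take $\ell=N-1$. The valuation is then at most $-216+16$ and $-640+20$ respectively.

In all other cases $N\geqslant9$ and there is a prime $\ell$ with $2N/3\leqslant\ell<N$. For $N\leqslant37$, one of $7,11,13,19,23,31$ is suitable. For $N\geqslant38$ we use Nagura's theorem \cite{Nag}, by which there is a prime between $x$ and $6x/5$ whenever $x\geqslant25$. Now $r\leqslant N/3$ and $\sigma_3(r)<\zeta(3)r^3<\frac54r^3$. The function $(2N-2r+6)r^3$ increases with $r$ on $[0,N/3]$, so
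$$c\,\sigma_3(r)<\frac54\Big(\frac{4N}3+6\Big)\frac{N^3}{27}\leqslant\frac{N^3(N+1)}{12}\leqslant\frac{N^3\sigma_1(N)}{12}.$$
Thus $\ord_\ell\tb(X)<0$. This completes the proof of (C) and of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{dCRS} M. A. de Cataldo, A. Rapagnetta, G. Sacc\`a, {\it The Hodge numbers of O'Grady 10 via Ng\^o strings}, J. Math. Pures Appl. 156 (2021).

\bibitem{ES} G. Ellingsrud, S. A. Str{\o}mme, {\it An intersection number for the punctual Hilbert scheme of a surface}, Trans. Amer. Math. Soc. 350 (1998).

\bibitem{EFM} D. Eriksson, G. Freixas i Montplet, C. Mourougane, {\it BCOV invariants of Calabi-Yau manifolds and degenerations of Hodge structures}, Duke Math. J. 170 (2021). Numbering as in arXiv:1809.05452.

\bibitem{FLY} H. Fang, Z. Lu, K.-I. Yoshikawa, {\it Analytic torsion for Calabi-Yau threefolds}, J. Differential Geom. 80 (2008).

\bibitem{GS} L. G\"ottsche, W. Soergel, {\it Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. 296 (1993).

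\bibitem{LQ} W.-P. Li, Z. Qin, {\it Integral cohomology of Hilbert schemes of points on surfaces}, Comm. Anal. Geom. 16 (2008).

\bibitem{LL} E. Looijenga, V. Lunts, {\it A Lie algebra attached to a projective variety}, Invent. Math. 129 (1997).

\bibitem{MRS} G. Mongardi, A. Rapagnetta, G. Sacc\`a, {\it The Hodge diamond of O'Grady's six-dimensional example}, Compos. Math. 154 (2018).

\bibitem{Nag} J. Nagura, {\it On the interval containing at least one prime number}, Proc. Japan Acad. 28 (1952).

\bibitem{Nak} H. Nakajima, {\it Heisenberg algebra and Hilbert schemes of points on projective surfaces}, Ann. of Math. 145 (1997).

\bibitem{NW} M. Nieper-Wi{\ss}kirchen, {\it Twisted cohomology of the Hilbert schemes of points on surfaces}, Doc. Math. 14 (2009).

\bibitem{QW} Z. Qin, W. Wang, {\it Integral operators and integral cohomology classes of Hilbert schemes}, Math. Ann. 331 (2005).

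\bibitem{Rap6} A. Rapagnetta, {\it Topological invariants of O'Grady's six dimensional irreducible symplectic variety}, Math. Z. 256 (2007).

\bibitem{Rap10} A. Rapagnetta, {\it On the Beauville form of the known irreducible symplectic varieties}, Math. Ann. 340 (2008).

\bibitem{Sal} S. Salamon, {\it On the cohomology of K\"ahler and hyper-K\"ahler manifolds}, Topology 35 (1996).

\bibitem{Verb} M. Verbitsky, {\it Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. 6 (1996).

\bibitem{Weil} A. Weil, {\it Introduction \`a l'\'etude des vari\'et\'es k\"ahl\'eriennes}, Hermann, Paris, 1958.

\end{thebibliography}

\end{document}
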